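# The composition conjecture for polynomial Abel equations of coprime or prime-power degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the center problem for the Abel equation $y'=P'y^2+Q'y^3$, where $P,Q$ are complex polynomials of degrees $n,m$. There is no center if $n$ and $m$ are coprime. Every center is a composition center if $m<2n$ and $n$ is a prime power or twice a prime, or if $m>2n$ and $m$ is a prime power. If $m=2n$ and $n$ is a prime power, a non-composition center forces an explicit arithmetic condition on the leading coefficients. The known counterexample to the composition conjecture satisfies this condition. In coprime degrees, and in prime-power degrees with $m\ne 2n$, we also bound the multiplicity of the zero solution in terms of the degrees alone.

## 1. Introduction

Let $P,Q\in\mathbb C[x]$ have degrees $n,m\ge1$, put $p=P'$ and $q=Q'$, and fix $a\ne b$ in $\mathbb C$. The Abel equation

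$$\frac{dy}{dx}=p(x)y^2+q(x)y^3 \tag{1}$$

has a return map $G\colon y(a)\mapsto y(b)$, defined near $0$. The *multiplicity* of the zero solution is $\mu=\operatorname{ord}_0(G(y)-y)$. The equation has a *center* if $\mu=\infty$. Describing the centers and bounding the finite values of $\mu$ are the analogues for (1) of Poincaré's center problem and of the problem of bounding the order of a weak focus.

A sufficient condition for a center is the *composition condition* [AL, BFY]: there are polynomials $\tilde P,\tilde Q,W$ with

$$P=\tilde P\circ W,\qquad Q=\tilde Q\circ W,\qquad W(a)=W(b).$$

The *composition conjecture* of Briskin, Françoise and Yomdin [BFY] asserts that this condition is also necessary.

### Previous results

The conjecture has been verified in small degrees and under various restrictions on the coefficients; see [AL, BY] and the survey [GGS1]. With one of $P,Q$ fixed, Briskin–Roytvarf–Yomdin [BRY] and Briskin–Pakovich–Yomdin [BPY] bounded the dimension of the set of non-composition centers, and in many cases proved it finite.

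The conjecture is false in general. Giné, Grau and Santallusia [GGS2] found a non-composition center on $[-1,1]$ with

$$p=40x^4-30x^2+2,\qquad q=75x^9-150x^7+88x^5-10x^3-3x. \tag{2}$$

Gavrilov [Ga] placed it among examples of Darboux type.

Much more is known when $q$ is replaced by $\varepsilon q$.

- The first-order problem is the vanishing of all moments $\int_a^bP^kq\,dx$. It was solved by Pakovich and Muzychuk [PM], and it has non-composition solutions for $n=6$ [P1].
- For real polynomials, a center for every $\varepsilon$ implies the composition condition [P3].
- Batenkov and Binyamini [BB] proved that the vanishing of the first $2+\deg q+3(n-1)^2$ moments implies the vanishing of all of them. This bounds the cyclicity of the zero solution for generic $p$ and small $q$.

To my knowledge, neither the conjecture itself nor an explicit bound on $\mu$ was known for any family of degrees in which both $n$ and $m$ are unbounded.

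### New results

If $m=2n$, let $p_0,q_0$ be the leading coefficients of $P,Q$, and put

$$1+p_0w+2q_0w^2=(1+\alpha w)(1+\beta w),\qquad \lambda=\frac{\alpha}{\alpha-\beta}\in\mathbb C\cup\{\infty\}.$$

The invariant $\lambda$ is defined up to $\lambda\mapsto1-\lambda$. Write $\zeta_n=\exp(2\pi\sqrt{-1}/n)$.

**Theorem 1.** *In each of the following cases, equation (1) has a center if and only if the composition condition holds.*

- **(a)** *$\gcd(n,m)=1$. In this case there is never a center.*
- **(b)** *$m<2n$, and $n$ is a prime power or twice a prime.*
- **(c)** *$m>2n$, and $m$ is a prime power.*
- **(d)** *$m=2n$, $n$ is a power of a prime $r$, and either $\lambda\notin\mathbb Q(\zeta_n)$, or $\lambda=c/d$ is a fraction in lowest terms with $r\nmid c(c-d)(2c-d)$.*

For example, the conjecture holds whenever $\deg p=\deg q\le10$. This includes $n=6$, where its first-order version fails. If $n$ is prime and $m<2n$, there is a center exactly when $P(a)=P(b)$ and $q$ is a constant multiple of $p$. The restriction on $\lambda$ in (d) cannot be dropped: example (2) has $n=5$, $m=10$ and $\lambda=5/2$.

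Theorem 1 rests on a necessary condition valid in all degrees. Put

$$(A,B,N)=\begin{cases}(P,Q,n)&\text{if } m\le 2n,\\ (Q,P,m)&\text{if } m>2n.\end{cases}$$

Let $\xi=A^{1/N}$, a local coordinate with a simple pole at $x=\infty$, and expand $B=\sum_{j\le\deg B}B_j\xi^j$. For a prime $r\mid N$, let $j_r$ be the largest $j$ with $B_j\ne0$ and $r\nmid j$, if there is one.

**Theorem 2.** *Suppose that (1) has a center and that, for some prime $r\mid N$, the exponent $j_r$ exists and is coprime to $N$. Then $m=2n$ and $\lambda\in\mathbb Q(\zeta_n)$. If moreover $\lambda=c/d$ is a fraction in lowest terms, then $n$ divides one of $c$, $c-d$, $2c-d$.*

The method also gives a counterpart of the bound in [BB] with no small parameter.

**Theorem 3.** *There is an effectively computable absolute constant $C$ with the following property. Suppose that $\gcd(n,m)=1$, or that $m\neq2n$ and $N$ is a prime power. Then either the composition condition holds or*

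$$\mu\le\exp\big((n+m)^{C(n+m)}\big).$$

In the second case, by Rouché's theorem, the same number bounds the closed solutions that bifurcate from $y=0$ under any small perturbation of the coefficients.

These results do not solve the center problem in all degrees. I do not know whether the composition conjecture holds whenever $m\ne2n$, and I do not classify the centers for the values of $\lambda$ excluded in (d).

### Method

The coefficients of a formal first integral of (1) are obtained by repeated integration, which introduces denominators. A center prevents a prime $\ell$ from entering these denominators before degree $2\ell$. On the other hand, certain coefficients near $x=\infty$ can be computed exactly, and they have denominator $\ell$ in degree about $\ell$.

Two ideas are borrowed from the linear theory. For the moment problem, the vanishing of Puiseux coefficients with exponent coprime to $n$, and its consequences for coprime and prime-power degrees, were obtained by monodromy in [PRY, P2]. Isolating a prime denominator in the integral of a polynomial is a device used by Boyarchenko for the moments $\int_0^1f^k\,dx$; see [FPYZ].

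## 2. An integrality lemma

Equation (1) can be written $dy=y^2dP+y^3dQ$. An affine change of $x$ moves $a,b$ to any two points. Rescaling $y$ replaces $(P,Q)$ by $(\kappa P,\kappa^2Q)$. These changes preserve $\mu$, $\lambda$, the exponents $j_r$ and the composition condition. We therefore assume that $A$ is monic and $\xi=x+O(1)$. Except in §5, we take $a=0$ and $b=1$. Put

$$\nu=\max(n,m/2).$$

A series $H=\sum_{i\ge0}h_i(x)y^{i+1}$ with $h_0=1$ is a formal first integral of (1) exactly when

$$h_i'=-i\,p\,h_{i-1}-(i-1)\,q\,h_{i-2}\qquad(i\ge1,\ h_{-1}=0). \tag{3}$$

By induction, $h_i$ is a polynomial of degree at most $i\nu$. Since $H(b,G(y))=H(a,y)$, we have

$$\mu=1+\min\{i:h_i(a)\ne h_i(b)\}, \tag{4}$$

for any choice of the constants of integration. Up to additive constants, $h_1=-P$ and $h_2=h_1^2-Q$. Thus $\mu>3$ implies $P(a)=P(b)$ and $Q(a)=Q(b)$, and in particular $n,m\ge2$.

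We fix the constants by requiring that each $h_i$ with $i\geq 1$ have zero constant term when expanded in powers of $\xi$.

For a prime $\ell$, call a subring $\mathcal O\subset\mathbb C$ *$\ell$-admissible* if it contains the coefficients of $P,Q$ and the inverses of all integers prime to $\ell$. If $\ell\nmid N$, the binomial series gives $\xi\in x+\mathcal O[[x^{-1}]]$. Hence $\mathcal O((x^{-1}))=\mathcal O((\xi^{-1}))$.

**Lemma 4.** *Let $\ell\nmid N$ be prime, let $\mathcal O$ be $\ell$-admissible, and suppose $\mu>2\ell$. Then $h_i\in\mathcal O[x]$ whenever $i\nu<2\ell$.*

*Proof.* By induction and (3), $h_i'\in\mathcal O[x]$. Write $h_i=\sum_{e<2\ell}c_ex^e$. Then $ec_e\in\mathcal O$, so $c_e\in\mathcal O$ for $e\ne0,\ell$. By (4), $h_i(1)=h_i(0)$, that is, $\sum_{e\ge1}c_e=0$. Hence $c_\ell\in\mathcal O$ too. Finally, $-c_0$ is the constant term of $h_i-c_0\in\mathcal O((\xi^{-1}))$, so $c_0\in\mathcal O$. ∎

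## 3. The first integral at infinity

Fix a prime $r\mid N$ for which $j=j_r$ exists. The formulas of this section do not depend on $a,b$ and do not assume a center.

Regard $H$ as an element of $\mathbb C((\xi^{-1}))[[y]]$. It is killed by

$$V=\xi\partial_\xi+\Big(y\,\xi\frac{dP}{d\xi}+y^2\,\xi\frac{dQ}{d\xi}\Big)y\partial_y .$$

Give the monomial $\xi^ey^i$ the *weight* $i\nu-e$. All terms of $H$ have weight at least $\nu$, and no term of $V$ lowers weights. Let $H_0=y+O(y^2)$ be the part of $H$ of weight $\nu$. Let $V_0$ be the part of $V$ that preserves weights. Then $V_0H_0=0$.

We will use the following observation. If a nonzero series is killed by $V_0$, then the coefficient of its lowest power of $y$ is killed by $\xi\partial_\xi$, so it is constant. In particular, $H_0$ is the only series $y+O(y^2)$ of weight $\nu$ killed by $V_0$.

For a series $F$, write $F=F^++F^-$, where $F^+$ collects the monomials whose $\xi$-exponent is divisible by $r$. Put $\sigma=2$ if $B=Q$ and $\sigma=1$ if $B=P$, and set

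$$k=\sigma\nu-j.$$

Then $k>0$. Indeed, $j\le\deg B\le\sigma\nu$, and $j=\sigma\nu$ would force $j=2N$, which is divisible by $r$.

**Lemma 5.** *All terms of $H^-$ have weight at least $\nu+k$. Its part $U$ of weight $\nu+k$ is the unique series with $U^+=0$ and*

$$V_0U=-jB_j\,\xi^jy^{\sigma+1}\partial_yH_0. \tag{5}$$

*Proof.* Split the coefficient of $y\partial_y$ in $V$ in the same way, obtaining $V=V^++V^-$, with $\xi\partial_\xi$ included in $V^+$. The operator $V_0$ is part of $V^+$. The lowest term of $V^-$ is $jB_j\xi^jy^{\sigma+1}\partial_y$, which raises weights by $k$. From $(VH)^-=0$ we get

$$V^+H^-+V^-H^++(V^-H^-)^-=0.$$

By the observation above, $V_0$ is injective on series $F$ with $F^+=0$. If the lowest weight in $H^-$ were less than $\nu+k$, the corresponding part would be killed by $V_0$, which is impossible. The terms of weight $\nu+k$ now give (5), and injectivity gives uniqueness. ∎

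We solve (5) explicitly. In both formulas below, all $\xi$-exponents are congruent to $j$ modulo $N$, so the condition $U^+=0$ holds.

### The case $m>2n$

Here $V_0=\xi\partial_\xi+m\xi^my^3\partial_y$, and

$$H_0=y(1+2\xi^my^2)^{-1/2},\qquad y^2\partial_yH_0=H_0^2(1-2\xi^mH_0^2)^{1/2}.$$

In the coordinates $(\xi,H_0)$ the operator $V_0$ is $\xi\partial_\xi$. Therefore

$$U=-jB_j\sum_{s\ge0}(-2)^s\binom{1/2}{s}\frac{\xi^{j+ms}H_0^{2s+2}}{j+ms}. \tag{6}$$

### The case $m\le2n$

Put $w=\xi^ny$ and

$$\Delta=1+w+2B_{2n}w^2=(1+\alpha w)(1+\beta w),\qquad\alpha+\beta=1.$$

For $m=2n$ this agrees with §1. For $m<2n$ we take $\alpha=1$ and $\beta=0$. We have

$$V_0=\xi\partial_\xi+n(\Delta-1)y\partial_y,\qquad V_0w=nw\Delta.$$

The series $\tau=\xi^nH_0=w+O(w^2)$ depends only on $w$ and satisfies $V_0\tau=n\tau$. Hence

$$\frac{d\tau}{\tau}=\frac{dw}{w\Delta},\qquad y\partial_yH_0=\frac{H_0}{\Delta}.$$

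The right side of (5) is thus $-jB_j\xi^{-k}H_0w^2/\Delta$. Writing $w^2/\Delta=\sum_{i\ge2}\gamma_i\tau^i$, we obtain

$$U=-jB_j\,\xi^{-k}H_0\sum_{i\ge2}\frac{\gamma_i}{ni-k}\,\tau^i. \tag{7}$$

We claim that

$$\gamma_i=\frac1{(i-2)!}\prod_{s=2}^{i-2}\big((i-s)\alpha+s\beta\big)\qquad(i\ge3). \tag{8}$$

In particular, $\gamma_i=1$ when $m<2n$.

By continuity it suffices to prove (8) when $\delta=\alpha-\beta\ne0$. Put $\lambda=\alpha/\delta$ and $v=w/(1+\beta w)$. Then

$$\tau=v(1+\delta v)^{-\lambda},\qquad \frac{w\,dw}{\Delta^2}=\frac{v(1-\beta v)\,dv}{(1+\delta v)^2}.$$

Consequently

$$\begin{aligned}
\gamma_i=\operatorname*{Res}_{w=0}\frac{w\,dw}{\Delta^2\tau^i}
&=[v^{i-2}]\,(1-\beta v)(1+\delta v)^{i\lambda-2}\\
&=\delta^{i-3}\binom{i\lambda-2}{i-3}\left(\frac{\delta(i\lambda-i+1)}{i-2}-\beta\right).
\end{aligned}$$

The last factor equals $(\alpha+\beta)/(i-2)=1/(i-2)$. Since $\delta(i\lambda-s)=(i-s)\alpha+s\beta$, this proves (8).

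### Comparison with Lemma 4

**Proposition 6.** *Let $\ell>2|j|+2N$ be a prime with $\ell\equiv j\pmod N$, let $\mathcal O$ be $\ell$-admissible, and suppose $\mu>2\ell$.*

1. *If $m\ne2n$, then $B_j\in\ell\mathcal O$.*
2. *If $m=2n$, then $i=(\ell+k)/n$ is an integer with $3\le i<\ell$, and*
$$B_j\prod_{s=2}^{i-2}\big((i-s)\alpha+s\beta\big)\in\ell\mathcal O.$$

*Proof.* We have $k<\ell$, and $j$ is invertible in $\mathcal O$. By Lemma 4, the coefficients of $H_0$ and $U$ lie in $\mathcal O$ through order $y^{i+1}$ whenever $i\nu\le\ell+k$.

Suppose $m>2n$. Write $\ell=j+ms$. Then $(2s+1)\nu=\ell+k$. Since $m\geq3$, we also have $0<2s<\ell$. The substitution $y=H_0(1-2\xi^mH_0^2)^{-1/2}$ has coefficients in $\mathbb Z[1/2]$. Hence the coefficient of $\xi^\ell H_0^{2s+2}$ in (6) lies in $\mathcal O$. It equals

$$\frac{jB_j}{\ell}\cdot\frac{(2s-3)!!}{s!}.$$

The second factor is invertible in $\mathcal O$, so $B_j\in\ell\mathcal O$.

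Suppose $m\le2n$. Then $i=(\ell+k)/n=2+(\ell-j)/n$ is an integer, and $3\le i<\ell$ because $n\geq r\geq2$. The series $\xi^kU/H_0$ and $\tau=w+O(w^2)$ have coefficients in $\mathcal O$ through order $w^i$. So the coefficient of $\tau^i$ in $\xi^kU/H_0$ lies in $\mathcal O$. By (7) it equals $-jB_j\gamma_i/\ell$. Now apply (8). ∎

In example (2) one finds $j=6$, $k=4$, $\alpha=5/8$ and $\beta=3/8$. The factor with $s=2$ is $(5i-4)/8=\ell/8$. It cancels the denominator for every $\ell$, which is how this example escapes the obstruction.

## 4. Coprime and prime-power degrees

We use a standard specialization fact [AM, Proposition 5.23].

> **(S)** If $R_0\subset R$ are finitely generated subrings of $\mathbb C$, there is a nonzero $f\in R_0$ such that every maximal ideal of $R_0$ not containing $f$ lies under a maximal ideal of $R$.

In particular, every sufficiently large prime is the residue characteristic of some maximal ideal of $R$.

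### Proof of Theorem 2

Let $j=j_r$. Let $R$ be the ring generated by the coefficients of $P,Q$ and by $1/(2N)$ and $1/B_j$. If $m=2n$, also adjoin $\alpha$ and $\beta$, and adjoin $1/(\alpha-\beta)$ if $\alpha\ne\beta$.

Consider maximal ideals $\mathfrak m\subset R$ whose residue characteristic $\ell$ is large and congruent to $j$ modulo $N$. They exist by (S) and Dirichlet's theorem. Proposition 6 applies to each of them with $\mathcal O=R_{\mathfrak m}$.

Since $B_j$ is a unit in $R$, we must have $m=2n$, and one of the factors $(i-s)\alpha+s\beta$ lies in $\mathfrak m$. If $\alpha=\beta=1/2$, every factor equals $i/2$, which is not in $\mathfrak m$. So $\alpha\ne\beta$, and for every such $\mathfrak m$,

$$i\lambda\equiv s\pmod{\mathfrak m}\quad\text{for some integer } 2\le s\le i-2,\qquad\text{where } ni=\ell+k. \tag{9}$$

In particular, $\lambda\bmod\mathfrak m$ lies in $\mathbb F_\ell$. We now use (S) with $R_0=\mathbb Z[\lambda]$.

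If $\lambda$ were transcendental, then for large $\ell\equiv j\pmod n$ we could send it to an element of $\overline{\mathbb F}_\ell\setminus\mathbb F_\ell$ that is not a root of $f$. This contradicts (9).

Suppose $\lambda$ is algebraic but not in $\mathbb Q(\zeta_n)$. Let $K$ be the Galois closure of $\mathbb Q(\lambda,\zeta_n)$. The automorphisms of $K$ sending $\zeta_n$ to $\zeta_n^j$ form a coset of $\operatorname{Gal}(K/\mathbb Q(\zeta_n))$, so one of them, say $\phi$, moves $\lambda$. By Chebotarev's theorem, infinitely many primes of $K$ have Frobenius element $\phi$. At all but finitely many of them,

$$\ell\equiv j\pmod n,\qquad f\not\equiv0,\qquad \lambda^\ell\equiv\phi(\lambda)\not\equiv\lambda.$$

This again contradicts (9). Hence $\lambda\in\mathbb Q(\zeta_n)$.

Now let $\lambda=c/d$ with $d>0$. The assertion is automatic for $n=2$, so let $n\ge3$. Assume that $n$ divides neither $c$ nor $c-d$. For every large prime $\ell\equiv j\pmod n$, (9) gives $sd=ic+e\ell$ with $e\in\mathbb Z$. Put $c'=c+ne$. Then

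$$nsd=c'\ell+ck.$$

Since $0<ns<\ell+k$, we get $0\le c'\le d$ for large $\ell$. As $c'\equiv c\pmod n$, our assumption gives $0<c'<d$.

Thus $\zeta_{nd}^{c'}$ has argument in $(0,2\pi/n)$, and its $\ell$-th power is the fixed number $\zeta_{nd}^{-ck}$. By Dirichlet's theorem, $\ell$ runs through all units modulo $nd$ that are congruent to $j$ modulo $n$. So the numbers $\zeta_{nd}^{c'}$ form a full set of conjugates over $\mathbb Q(\zeta_n)$ of a root of unity $\eta$.

The sum of these conjugates has modulus at most $1$. To see this, factor $\eta$ into roots of unity of coprime prime-power orders. The sum factors accordingly, and each factor is $0$ or a root of unity.

On the other hand, two or more unit vectors in an open arc of length $2\pi/3$ have a sum of modulus greater than $1$. Hence $\eta\in\mathbb Q(\zeta_n)$, so $\eta^{2n}=1$. Its argument then forces $\eta=\zeta_{2n}$. This means $2c'=d$, and therefore $n\mid2c-d$. ∎

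### Proof of Theorem 1, except for twice a prime

For (a), a center implies $n,m\ge2$, so $m\neq 2n$. For any prime $r\mid N$ we have $j_r=\deg B$, which is coprime to $N$. This contradicts Theorem 2.

For the other cases we first make a reduction. By the polynomial form of Lüroth's theorem, $\mathbb C(P,Q)=\mathbb C(W)$ for a polynomial $W$, and $P=\tilde P\circ W$, $Q=\tilde Q\circ W$ with $\tilde P,\tilde Q$ polynomials. If the composition condition fails, then $W(a)\ne W(b)$.

The equation for $(\tilde P,\tilde Q)$ between $W(a)$ and $W(b)$ has the same return map as (1). Its degrees are $n/\deg W$ and $m/\deg W$, and $\lambda$ is unchanged. So we may assume that the pair is *reduced*:

$$\mathbb C(P,Q)=\mathbb C(x).$$

For a reduced pair, $j_r$ exists for every prime $r\mid N$. Otherwise $P$ and $Q$, and hence $x$, would lie in $\mathbb C((\xi^{-r}))$, contrary to $x=\xi+O(1)$.

If the original $N$ is a power of $r$, so is the new one, and it is at least $2$ because there is a center. Then $j_r$ is coprime to $N$. Theorem 2 now contradicts the hypotheses of (b), (c) or (d). ∎

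## 5. Twice a prime

It remains to exclude a center for a reduced pair with $n=2r$, where $r$ is an odd prime and $m<2n$. For this we must go beyond the first occurrence of $\ell$ in a denominator.

Take $a=-1$, $b=1$ and $P$ monic, and suppose there is a center. By Theorem 2, $j_r$ is even and $j_2$ is an odd multiple of $r$. Put $k_\rho=2n-j_\rho$ for $\rho\in\{2,r\}$.

We may assume that the coefficients lie in a number field $K$ containing $\zeta_r$. Indeed, the $\mathbb Q$-algebra generated by the coefficients and by $B_{j_2}^{-1},B_{j_r}^{-1}$ has a homomorphism to $\overline{\mathbb Q}$. This preserves the center equations and both exponents.

Choose a large prime $\ell\equiv j_r/2\pmod r$. Let $\mathcal O$ be the local ring of $K$ at a prime above $\ell$. For large $\ell$, this ring is $\ell$-admissible, it has uniformizer $\ell$, and $B_{j_2},B_{j_r}$ are units in it. The numbers

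$$I_r=\frac{2\ell+k_r}{n},\qquad I_2=\frac{r\ell+k_2}{n}$$

are integers. For large $\ell$ they satisfy

$$I_2+\frac{r-1}2\,I_r=\frac{2r-1}{2r}\,\ell+O(1)<\ell. \tag{10}$$

Let $T(x_1,x_2)$ be the transport map $y(x_1)\mapsto y(x_2)$ of (1). It is a series in $y$ whose coefficient of $y^{i+1}$ is a polynomial in $x_1,x_2$ of degree at most $in$. Below, *integral* means having coefficients in $\mathcal O$.

**Step 1.** *For $\rho\in\{2,r\}$, the series $T(x,\zeta_\rho x)$ is not integral modulo $y^{I_\rho+2}$.*

Drop the subscript $\rho$ and suppose that it is integral. Define $\hat x\in\zeta x+\mathcal O[[x^{-1}]]$ by $\xi(\hat x)=\zeta\xi(x)$. With $\mathcal L=\partial_x+(py^2+qy^3)\partial_y$, Taylor's formula gives

$$T(\zeta x,\hat x)(y)=\sum_{t\ge0}\frac{(\hat x-\zeta x)^t}{t!}\,(\mathcal L^ty)(\zeta x,y).$$

The operator $\mathcal L$ raises weights by at least $1$. So the terms with $t>k$ have weight greater than $n+k$. The terms with $t\le k$ are integral, since $k<\ell$.

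Substituting $T(x,\zeta x)$ for $y$ does not lower weights. Hence the terms of weight at most $n+k$ in

$$\hat T=T(x,\hat x)=T(\zeta x,\hat x)\circ T(x,\zeta x)$$

are integral modulo $y^{I+2}$.

Writing $H$ as a function of $(\xi,y)$, we have $H(\zeta\xi,\hat T)=H(\xi,y)$. By Lemma 5 and (7),

$$H(\zeta\xi,y)=H(\xi,y)+(\zeta^j-1)U+\text{terms of higher weight}.$$

It follows that

$$\hat T=y+(1-\zeta^j)\frac{U}{\partial_yH_0}+\text{terms of higher weight}.$$

Here $H_0=y/(1+w)$ is integral and $1-\zeta^j$ is a unit. So $U$ is integral modulo $y^{I+2}$. By (7), with $\gamma_I=1$, this gives $jB_j/(nI-k)\in\mathcal O$. That is false, because $nI-k$ equals $2\ell$ or $r\ell$.

**Step 2.** *Passing to the variable $X=x^\ell$.*

Consider equations $dz=\sum_{i\geq1}F_i(x)z^{i+1}dx$ with $F_i\in\mathcal O[x]$ and $\deg F_i<in$. Equation (1) is one of them. If $u\in\mathcal O[x]$ has degree at most $in$, passing to the new variable $z-u(x)z^{i+1}$ preserves this class. It leaves $F_1,\dots,F_{i-1}$ unchanged and replaces $F_i$ by $F_i-u'$.

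Use these changes for $i=1,\dots,\ell-1$ to remove every monomial that has an integral primitive. For $1\le e<\ell^2$, a monomial $cx^{e-1}$ survives only if $\ell\mid e$ and $c$ is a unit. We obtain an integral change of variable $z=g_x(y)=y+O(y^2)$ that turns (1) into

$$dz=\frac1\ell\sum_{1\le i<\ell}z^{i+1}\,df_i(X)\pmod{z^{\ell+1}},\qquad X=x^\ell. \tag{11}$$

Here $f_i\in X\mathcal O[X]$ has degree at most $in/\ell$, and each nonzero coefficient of $f_i$ is a unit.

Let $S$ be the transport map of (11) in the variable $X$. Modulo $y^{\ell+1}$,

$$T(x_1,x_2)=g_{x_2}^{-1}\circ S(x_1^\ell,x_2^\ell)\circ g_{x_1}. \tag{12}$$

Since $T(-1,1)$ is the identity, $S(-1,1)$ is integral modulo $z^{\ell+1}$.

If $f_1,\dots,f_{I_r}$ were all zero, (12) would contradict Step 1 for $\rho=r$. So the first index $M$ with $f_M\ne0$ satisfies $M\le I_r$, and $\deg f_M\le2$. The coefficient of $z^{M+1}$ in $S(-1,1)$ is $(f_M(1)-f_M(-1))/\ell$. It is integral, so

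$$f_M=\theta X^2,\qquad\theta\in\mathcal O^\times.$$

If $f_1,\dots,f_{I_2}$ were all even, then $S(X,-X)$ would be the identity modulo $z^{I_2+2}$. Then (12) would contradict Step 1 for $\rho=2$. So the first index $M'$ for which $f_{M'}$ is not even satisfies $M<M'\le I_2$. The odd part $\varphi$ of $f_{M'}$ has degree at most $r$ and is nonzero modulo $\ell$.

**Step 3.** *A moment problem modulo $\ell$.*

Adjoin $\varpi$ with $\varpi^M=\ell$. The ring $\mathcal O[\varpi]$ is a discrete valuation ring with uniformizer $\varpi$. Put $z=\varpi Z$. Then (11) becomes

$$dZ=\sum_{M\le i<\ell}\varpi^{i-M}Z^{i+1}\,df_i(X).$$

Solving this equation through order $\ell$ in the initial value involves only polynomials in $X$ of degree less than $n$. No division by $\ell$ occurs, so solving commutes with reduction modulo powers of $\varpi$.

Put $\varepsilon=\varpi^{M'-M}$ and work modulo $\varepsilon\varpi$. Then $\varepsilon^2=0$, and the equation is one with even $f_i$, perturbed by $\varepsilon Z^{M'+1}d\varphi$. The even equation has identity transport from $-1$ to $1$. Modulo $\varpi$ it is $dZ=\theta Z^{M+1}d(X^2)$, whose solution with $Z(-1)=Z_0$ satisfies

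$$Z=Z_0\big(1+M\theta(1-X^2)Z_0^M\big)^{-1/M},\qquad \frac{\partial Z}{\partial Z_0}=\Big(\frac Z{Z_0}\Big)^{M+1}.$$

The first-variation formula therefore gives, modulo $\varepsilon\varpi$ and $Z_0^{\ell+1}$,

$$Z(1)\equiv Z_0+\varepsilon Z_0^{M'+1}\int_{-1}^1\big(1+M\theta(1-X^2)Z_0^M\big)^{-(M'-M)/M}\,d\varphi(X).$$

Since $S(-1,1)$ is integral, the coefficient of $Z_0^{i+1}$ in $Z(1)$ is divisible by $\varpi^i$. For $M'\le i<\ell$ it thus vanishes modulo $\varepsilon\varpi$. By (10), this applies to $i=M'+tM$ for $0\le t\le(r-1)/2$. We get

$$\frac{(-\theta)^t}{t!}\prod_{s=0}^{t-1}(M'-M+sM)\int_{-1}^1(1-X^2)^t\,d\varphi\equiv0\pmod\varpi.$$

Each factor $M'-M+sM$ lies strictly between $0$ and $\ell$, so it is a unit. Taking linear combinations gives

$$\int_{-1}^1X^{2t}\varphi'(X)\,dX\equiv0\pmod\varpi\qquad\Big(0\le t\le\frac{r-1}2\Big).$$

The polynomial $\varphi'$ is even and has degree at most $r-1$. These are therefore linear equations for its coefficients, with matrix

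$$\Big(\frac2{2t+2e+1}\Big)_{0\le t,e\le(r-1)/2}.$$

This is the Gram matrix of $1,X^2,\dots,X^{r-1}$ on $[-1,1]$. It is invertible over $\mathbb Q$, hence also modulo large $\ell$. So $\varphi\equiv0\pmod\ell$, contradicting Step 2. This completes the proof of Theorem 1. ∎

## 6. The multiplicity bound

All implied constants in this section are absolute and effective. We use two standard facts.

**(F1)** Let $Y\subset\mathbb A^D$ be defined by integer polynomials whose degrees and logarithmic heights are at most $\Lambda$, where $\Lambda\ge D\geq2$. Then every irreducible component of $Y$ contains an algebraic point whose degree and absolute logarithmic height are at most $\Lambda^{O(D)}$.

This follows from the arithmetic Bézout inequality [KPS, §2]. That inequality bounds by $\Lambda^{O(D)}$ the degree and height of the union of the conjugates of a component. Choose a maximal set of coordinates that are algebraically independent on the component. The corresponding projection is finite and surjective outside a hypersurface of degree $\Lambda^{O(D)}$. Fix these coordinates at an integer point of size $\Lambda^{O(D)}$ off the hypersurface, and apply the inequality again.

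**(F2)** If $N\geq2$, $\gcd(j,N)=1$ and $X\ge\exp(N^{O(1)})$, then the sum of $\log\ell$ over primes $\ell\le X$ with $\ell\equiv j\pmod N$ is at least $X/(2N)$. This is a weak form of the effective prime number theorem for arithmetic progressions [Da, Chapter 20].

### Proof of Theorem 3

Suppose that the composition condition fails. As in §4, we may assume that the pair is reduced. We may also assume $\mu>3$. Then $m\ne2n$, and there is a prime $r\mid N$ such that $j=j_r$ is coprime to $N$. Put $D=n+m$.

We first bound $j$. Let $F(A,Y)\in\mathbb C[A,Y]$ be the monic minimal polynomial of $B$ over $\mathbb C(A)$. Then

$$F_Y(A,B)=\prod_{\zeta^N=1,\ \zeta\ne1}\big(B(\xi)-B(\zeta\xi)\big)$$

is a nonzero polynomial in $x$, so its degree is nonnegative. The factor with $\zeta=\zeta_r$ has degree $j$, and every factor has degree at most $\deg B$. Hence $|j|\le nm\le D^2$.

Subtract constants so that $P(0)=Q(0)=0$, and take $j$ to be the exponent for this normalization. Use the $D-1$ remaining coefficients of $P,Q$ and one more variable $u$ as coordinates on $\mathbb A^D$. Define $Y_L\subset\mathbb A^D$ by

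$$B_e=0\quad(e>j,\ r\nmid e),\qquad uB_j=1,\qquad h_i(1)=h_i(0)\quad(i<L).$$

If $\mu>L$, our equation gives a point of $Y_L$. It therefore suffices to show that $Y_L$ is empty for some $L\le\exp(D^{O(D)})$.

At a point of $Y_L$ the degree of $B$ may be smaller than in our equation. The roles of $A$ and $B$, the inequality $m\neq2n$ and the equality $j_r=j$ still hold there, so Proposition 6(1) applies.

By (4), we may use the normalization $h_i(0)=0$ for $i\geq1$ when writing the equations of $Y_L$. The recursion (3) shows that $h_i$ has degree at most $i$ in the coordinates. Its denominators divide $((iD)!)^i$, and its coefficients have size at most $(2iD^2)^i$. The binomial series shows that the $B_e$ with $e\ge j$ have degree and logarithmic height $D^{O(1)}$. So for $L\ge D$, (F1) applies with $\Lambda=L^{O(1)}$.

Let $L\ge L_0=\exp(D^{O(1)})$, with $L_0$ large enough for (F2). On any component of $Y_L$, choose a point as in (F1). Consider the primes $\ell$ for which this point is non-integral at some place above $\ell$. The sum of their logarithms is at most the degree of the point times its height, hence at most $L^{O(D)}$.

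By (F2), there is a prime outside this set with

$$\ell\equiv j\pmod N,\qquad 2|j|+2N<\ell\le L^{O(D)}.$$

At a place above $\ell$, the equation $uB_j=1$ shows that $B_j$ is a unit. By Proposition 6(1), the point does not lie in $Y_{2\ell}$.

Thus there is $L'=L^{O(D)}$ such that $Y_{L'}\subset Y_L$ contains no component of $Y_L$. The dimension therefore drops on passing from $L$ to $L'$. Starting from $L_0$, we reach the empty set after at most $D+1$ steps. At that stage

$$\log L\le (O(D))^{D+1}\log L_0=D^{O(D)}.\qquad∎$$
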